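# Magnetic glass in a lattice model: exact conditions for kinetic arrest and for devitrification in unequal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic glass is a high-temperature phase that has survived cooling through a first order transition. It is identified by cooling in one field and warming in another, and the accepted rule is that a re-entrant transition appears for only one sign of the field difference. We solve this protocol for a short-range model on the infinite square lattice, in the limit of large interface energy. Starting from the single-site dynamics, we prove sharp conditions for glass formation and for re-entrance. The sign rule holds if local moves need no activation energy. If their activation energy is comparable to the nucleation barrier, the rule fails over a finite range of fields: a completely arrested sample devitrifies completely in the same field, or for the wrong sign. The devitrification temperature is then independent of the warming field.

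## I. Introduction

In doped CeFe$_2$, in manganites and in magnetic shape memory alloys, a field can push a first order transition to such low temperatures that it no longer takes place on cooling [1–3]. The retained phase is called a magnetic glass. Since the field moves the transition temperature $T_C$, one sample can be made a good or a poor glass former at will.

Chaddah and Banerjee [1] used this freedom to argue for a defining test, cooling and heating in unequal fields (CHUF). The sample is cooled in $H_o$ and warmed at the same rate in $H_1$. Comparing a supercooling limit $T^*$ with an arrest temperature $T_g$, they concluded that devitrification followed by melting requires $T_C(H_1)>T_C(H_o)$. We call this the sign rule.

Later theory has been phenomenological or numerical. Matsuura et al. [4] explained low-temperature hysteresis by activated wall motion and Avrami kinetics. Oike et al. [5] found arrest in simulations of an Ising model with competing interactions. Roy [6] has recently reproduced equal-field magnetization curves, including a shallow dip on warming, with a calibrated Ginzburg–Landau model containing disorder and strain. Path-dependent nucleation has been inferred from relaxation data [7]. In metallic glasses it is well known that crystallization is harder to avoid on heating than on cooling, because nuclei formed at low temperature later meet fast growth [8]. That mechanism is the one at work below.

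Rigorous results on nucleation in the Ising model, in a box [9] and on the infinite lattice [10–12], concern constant temperature and field. Time-dependent fields have been treated by Avrami theory with an assumed adiabatic nucleation rate [13].

Here we derive the outcome of the whole CHUF cycle from a microscopic dynamics, including the part of the cycle in which the droplet population is frozen. No nucleation rate or growth law is assumed. The result replaces the sign rule by a necessary and sufficient condition, Eq. (18).

## II. A lattice magnet: arrest does not need quenched disorder

Each site of the square lattice is either in a low-temperature state or in one of $g>1$ equivalent high-temperature states, as in the model of Wajnflasz and Pick [14]. We call these sites *filled* and *empty*. A set $\sigma$ of filled sites, with $P(\sigma)$ bonds joining it to empty sites, has free energy

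$$E(\sigma)=JP(\sigma)-h|\sigma|,\qquad h=s(\Theta-T),\qquad s=\ln g .\tag{1}$$

We set $k_B=1$. If the low-temperature state is lower in energy by $\Delta$ and in moment by $\mu$, then $\Theta=(\Delta-\mu H)/s$. For large $J$ this Ising model has a first order transition at $T_C(H)=\Theta$. Either sign of $\mu$ is allowed, and we label the two fields by $\Theta_o$ and $\Theta_1$.

Every site attempts a move at rate $e^{-U/T}$, where $U\ge0$ is a local activation energy. At an attempt it draws a uniform number $\xi\in[0,1]$. If it has $n$ filled neighbours, it is set filled when $\xi<p_n$ and empty otherwise, with

$$p_n=\frac{1}{1+e^{(4-2n)K-B}},\qquad K=\frac JT,\quad B=\frac hT .\tag{2}$$

This obeys detailed balance for the weights $w(\sigma)=e^{-E(\sigma)/T}$. It is also monotone: two copies using the same attempts and the same $\xi$ preserve inclusion. Emptying sites by hand, or lowering the $p_n$, therefore gives a lower bound on $\sigma$.

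The lattice starts empty at $T_{\max}>\Theta_o,\Theta_1$. It is cooled at rate $r$ to $T_0$, with $0<T_0<\Theta_1$. The field is then changed linearly in a time of order $1/r$, and the lattice is warmed at rate $r$. Position along this path is $\tau=r\times\text{time}$, and $\tau_C$ is the point where warming reaches $\Theta_1$.

A square droplet of side $l$ costs $4Jl-hl^2$, whose maximum is $4J^2/h$. To keep this barrier, the local barrier and the logarithm of the available time comparable, we take

$$J\to\infty,\qquad U=uJ^2,\qquad r=e^{-\rho J^2},\tag{3}$$

with $u\ge0$, $\rho>0$ and all other parameters fixed. Define

$$G=\rho-\frac uT,\qquad A=\frac{4}{Th}\quad(A=\infty\text{ if }h\le0).\tag{4}$$

A site makes on average $e^{J^2G}d\tau$ attempts during $d\tau$, so the lattice is frozen below $T_g=u/\rho$. When $u>0$ we assume $T_0<T_g<T_{\max}$. Finally let

$$\Psi(\tau)=\sup\{\,G(\tau_1)-A(\tau_1)+2G(\tau_2)\;:\;\tau_1\le\tau_2\le\tau,\ G(\tau_1)\ge0\,\}.\tag{5}$$

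On the exponential scale, $G-A$ counts the nuclei born at $\tau_1$, and $2G$ measures the area each can cover at $\tau_2$.

**Transformation criterion.** *Let $x(\tau)$ be the mean filled fraction. In the limit (3):*

*(a) If $\Psi(\min(\tau,\tau_C))<0$, then $x(\tau)\to0$.*

*(b) If $\tau<\tau_C$ and $\Psi(\tau)>0$, then $x(\tau)\to1$.*

*(c) If $\tau>\tau_C$ and $3G>4/(T|h|)$ at $\tau$, then $x(\tau)\to0$.*

The next two sections prove this. In them, time $t$ is counted in attempts per site. A small number $\delta>0$ is fixed before $J\to\infty$. Constants $C$ are independent of $J$ and $\delta$, while $c>0$ and $O(\cdot)$ may depend on $\delta$. The dynamics "in a box" has all outside sites held empty.

## III. Supercooling: subcritical droplets do not accumulate

We need a bound on nucleation that does not assume the droplets to be in equilibrium. We use rectangles, as in bootstrap percolation [15] and in Ref. [9], and space-time clusters, as in Refs. [10, 12]. A Lyapunov function then allows the parameters to vary.

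### An envelope for the droplets

The *closure* of a finite set is the smallest union of rectangles, at mutual lattice distances greater than 2, that contains it. It is found by repeatedly replacing two rectangles at distance at most 2 by their bounding rectangle. Such a merger never increases the sum of all widths and heights.

Consider the dynamics in a box of side at most $3J^5$. We follow a set $D$ equal to its own closure, and write $S$ for the sum of the widths and heights of its rectangles. If $D\neq\emptyset$, choose by any fixed rule one rectangle and one of its shorter sides. This is a row of $l\le S/2$ sites. The *envelope* is $D$ with all but the first $j$ sites of this row deleted, where $1\le j\le l$. It evolves as follows.

1. An attempt at site $j$ of the row with $\xi\ge p_2$ lowers $j$ by one. If $j$ reaches zero, the row is removed from $D$, and $S$ falls by at least 1.
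2. If $j<l$, an attempt at site $j+1$ with $\xi<p_2$ raises $j$ by one.
3. Every other site outside the envelope has $n\le1$ neighbours in it. An attempt there with $\xi<p_n$ is an *addition*. It replaces $D$ by the closure of $D$ and that site, and raises $S$ by at most $2-n$.

After an addition or the removal of a row, we choose a new row and set $j=l$. The sites in rules 1 and 2 have at most two neighbours in the envelope. By monotonicity, the envelope therefore contains $\sigma$ at all times if it does so initially.

Let $N$ count the additions since $D$ was last empty. Starting from an empty box, $D$ always lies in the closure of the sites of these additions. The widths and heights of that closure sum to at most $2N$.

### The envelope tends to shrink

Suppose that during some interval $K\ge K_*$ and $B\le B_*-\delta$, where $K_*/J$ and $B_*$ are positive constants. Define

$$\phi(k)=\max\!\big(2K_*-\tfrac12B_*k-\delta J,\;0\big),\qquad \Phi(S)=\sum_{k=0}^{S-1}\phi(k),$$

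$$V=e^{\Phi(S)+\delta JN/2}\,\big(1-\tfrac12e^{-B_*j}\big),\tag{6}$$

with $V=1$ for empty $D$. Summing gives $|\Phi(\infty)-4K_*^2/B_*|\le C\delta J^2$.

Let $S_*=O(J)$ be the first $k$ with $\phi(k)<1$. We say that the box *fails* when $S\ge S_*$ or $N\ge J^2$. In either case $V\ge\frac12e^{\Phi(S_*)}\ge e^{\Phi(\infty)-C}$.

We now bound the mean rate of change $\mathcal LV$ before failure, for $D\ne\emptyset$, in units of $e^{\Phi(S)+\delta JN/2}$. Since $p_2/(1-p_2)=e^B$, rules 1 and 2 contribute at most

$$-\tfrac12e^{-B_*j}(e^{B_*}-1)(1-p_2)(1-e^{B-B_*})\le-c\,e^{-B_*S/2}.$$

At $j=l$ a positive term is absent, so the bound still holds. At $j=1$ it holds because removing the row lowers $\Phi$ by at least 1, and $e^{-1}<\frac12$.

Additions with $n$ neighbours have total rate at most $CJ^{10}e^{-(4-2n)K_*}$. They multiply the exponential in Eq. (6) by at most $e^{(2-n)\phi(S)+\delta J/2}$. Together they contribute at most $CJ^{10}e^{-B_*S/2-\delta J/2}$, which is negligible beside the negative term.

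Since $B_*S/2\le2K_*$, we obtain $\mathcal LV\le-\gamma V$ with $\gamma=ce^{-2K_*}$. For empty $D$ the same estimate of additions gives $\mathcal LV\le1$. Thus $\mathcal LV\le2-\gamma V$ until failure.

Let $v$ be the mean of $V$ at the start of an interval of length $t$, counting only histories with no earlier failure. Integrating the inequality, and using the size of $V$ at failure, gives

$$\Pr(\text{first failure in the interval})\le e^{C-\Phi(\infty)}(v+2t),\qquad v_{\rm end}\le ve^{-\gamma t}+\frac2\gamma .\tag{7}$$

### Following the protocol

Assume $\Psi(\tau)<0$. Put $B_0=4/[T_{\max}^2(3\rho+1)]$ and $\tilde A=4/[T^2\max(B,B_0)]$. Wherever $\tilde A\ne A$ we have $\tilde A\ge3\rho+1$. Hence $\Psi(\tau)$ stays negative if $\tilde A$ replaces $A$.

If $u>0$, call the part of the path with $G\le\delta$ the *central stage*. Divide the rest into *ordinary stages* of lengths between $\delta/2$ and $\delta$. In each stage take $K_*=\min K$ and $B_*=\delta+\max(B_0,\max B)$, with the extrema taken over its points with $G\ge-\delta$.

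An ordinary stage lasts at least $\frac\delta2e^{\delta J^2}$, while $V\le e^{CJ^3}$ before failure. By Eq. (7) it ends with $v_{\rm end}\le e^{O(J)}$. Passing to an adjacent ordinary stage changes $V$ by a factor of at most $e^{C\delta J^2}$. So, in the first stage or in an ordinary stage following another, the probability of first failure is at most

$$\exp\{J^2[G(\tau_1)-\tilde A(\tau_1)+C\delta]\},\tag{8}$$

where $\tau_1$ is the start of the stage.

The central stage contains the two crossings of $T_g$. They have the same $K$ but may have different $B$, and $B_*$ is set by the larger value. The function $\Phi_c$ of this stage therefore has $\Phi_c(\infty)/J^2$ within $C\delta$ of the smaller value of $\tilde A$ at the crossings.

Since $\phi$ decreases with $B_*$, the central stage starts with $v\le e^{C\delta J^2}$. Equation (7) applies to its two portions with $|G|\le\delta$, which last at most $Ce^{\delta J^2}$. The portion between them lasts at most $Ce^{-\delta J^2}$. Any attempt multiplies $V$ by at most $e^{CJ}$, so this portion multiplies the mean of $V$, stopped at failure, by at most $1+o(1)$. Hence Eq. (8) holds for the central stage, with $\tau_1$ one of the crossings, and $v_{\rm end}\le e^{C\delta J^2}$.

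In the next stage $\phi(k)\ge\phi_c(k)-C\delta J$, and only $O(J)$ terms are nonzero. Therefore, for every $S$,

$$\Phi(S)-\Phi_c(S)\le\Phi(\infty)-\Phi_c(\infty)+C\delta J^2 .$$

The inherited term in Eq. (7) is then at most $e^{-\Phi_c(\infty)+C\delta J^2}$. So Eq. (8) holds here too, with $\tau_1$ either the start of the stage or a crossing. This step accounts for the droplets frozen in at $H_o$ and released at $H_1$.

### From boxes to the infinite lattice

For each site $y$, run the dynamics in the box $\Lambda_y$ of radius $J^5$ around $y$. All boxes use the same attempts as the infinite lattice. Let $t_i$ be the time from the start of stage $i$ to $\tau$, and let $\Omega_i$ be the box of radius $J^6+30t_i$ around the origin. These regions are nested.

We have $|\Omega_i|\le e^{J^2[2G(\tau_2)+C\delta]}$, where $\tau_2$ maximizes $G$ between the start of stage $i$ and $\tau$. Multiply this by Eq. (8). If $\tau_1\le\tau_2$, the exponent is negative for small $\delta$, because $\Psi(\tau)<0$. The order can be reversed only when $\tau_1$ is a crossing and $G(\tau_2)\le\delta$. The exponent is then at most $J^2(C\delta-\tilde A)$, which is also negative. The number of stages is independent of $J$. Thus, apart from an exponentially small probability, no $\Lambda_y$ with $y\in\Omega_i$ fails during or before stage $i$, up to the point $\tau$.

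Let $\hat\sigma$ be the process in which all sites outside $\Omega_i$ are held empty during stage $i$. Let $\Lambda'$ be the box of radius $J^5/2$ around the origin. For $\hat\sigma$ and $\sigma$ to differ in $\Lambda'$ at $\tau$, there must be, for some $i$, a chain of $m\ge30t_i+J^5$ successive attempts at neighbouring sites, ending in $\Lambda'$ and completed within time $t_i$. This has probability at most $|\Lambda'|(4et_i/m)^m\le|\Lambda'|e^{-m}$, which is negligible.

A *cluster* is a connected set of filled space-time points. Two points are joined if they are neighbours at the same time, or lie at one site that stays filled between them. In a box that has not failed, every cluster has spatial diameter below $2J^2$, since $N<J^2$.

A cluster of $\hat\sigma$ lying inside $\Lambda_y$ is also filled in the dynamics of $\Lambda_y$. This follows by induction over attempts. When an attempt leaves a point of the cluster filled, all its filled neighbours belong to the cluster. They are therefore filled in the box, where the same $\xi$ fills the point.

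Suppose a cluster of $\hat\sigma$ first reaches diameter $2J^2$ by the filling of a site $y$. It then lies within $2J^2+1$ of $y$, so $\Lambda_y$ must have failed. We have excluded this. Every cluster meeting $\Lambda'$ therefore lies inside $\Lambda_0$, and so inside the envelope of that box, which has at most $S_*^2=O(J^2)$ sites. Translation invariance now gives

$$\Psi(\tau)<0\quad\Longrightarrow\quad x(\tau)=O(J^{-8}).\tag{9}$$

This proves (a) for $\tau\le\tau_C$.

## IV. Nucleation and growth

We first take $K$ and $B$ constant, with $K/J$ and $B$ in fixed compact subsets of $(0,\infty)$. The critical side is $l_c=2K/B$. Let $M$ be an odd integer nearest to $J^{3/2}$, so that $l_c\ll M$ and $M\ln M\ll J^{7/4}\ll J^2$.

### A large droplet persists

If a square $Q$ of side $M$ is full at some time, then at any given later time

$$\Pr(\text{the centre of }Q\text{ is empty})\le e^{-2K}.\tag{10}$$

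By monotonicity it is enough to prove this for the equilibrium distribution in the box $Q$. Let $X$ be the connected set of empty sites of $Q$ containing the centre. Suppose it has $P_{\rm in}$ bonds to the rest of $Q$ and $P_{\rm out}$ bonds to the outside. Filling $X$ shows that its probability is at most $e^{-B|X|-K(P_{\rm in}-P_{\rm out})}$. There are at most $(2M^2)^{P_{\rm in}}$ choices of $X$ with given $P_{\rm in}$.

If $P_{\rm out}=0$, then $P_{\rm in}\ge4$, and these choices contribute $O(M^8e^{-4K})$.

Otherwise, let $k$ count the runs of $X$, along rows and columns, that touch neither end of their line. At most $2|X|/M$ lines lie wholly in $X$. Counting bonds line by line gives

$$2k-4|X|/M\le P_{\rm in}-P_{\rm out}\le2k .$$

For large $J$ the probability of $X$ is therefore at most $e^{-B|X|/2-2Kk}$, and $P_{\rm in}\le4M+2k$.

Since $X$ joins the centre to the boundary, it meets at least $M/4$ parallel lines at sites at least $M/5$ from both ends. The run through each such site either counts towards $k$ or has at least $M/5$ sites. Hence $k\ge M/8$ or $|X|\ge M^2/40$. These choices contribute at most $e^{O(M\ln M)}(e^{-KM/8}+e^{-BM^2/80})$, which proves Eq. (10).

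### A large droplet spreads

A set of $m$ sites has $P\ge4\sqrt m$. In a box with sides at most $M+1$ there are at most $(5M^2)^P$ sets of perimeter $P$. Hence

$$\sum_{|\sigma|=m}w(\sigma)\le e^{-F(m)+O(M\ln M)},\qquad F(m)=4K\sqrt m-Bm=\frac{4K^2}{B}-B(\sqrt m-l_c)^2 .\tag{11}$$

We also use the commute-time identity [16]. For a finite irreducible reversible chain with rates $q$ and total weight $Z$, the mean round-trip time between two states is $Z$ times their effective resistance, the conductances being $w(\sigma)q(\sigma,\sigma')$. Any single path bounds this resistance from above.

Let $R$ be a full rectangle whose sides differ by at most one, and let $R'$ have one more row, with sides at most $M+1$. Filling that row from one end passes through weights of at least $w(R)e^{-2K}$. Each conductance on this path is at least half the smaller of its two weights. So, for the dynamics in the box $R'$,

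$$\text{mean time from }R\text{ to }R'\le 2(M+1)e^{2K}Z/w(R).\tag{12}$$

If $R$ is a square of side $M$, Eq. (11) gives $Z\le w(R)e^{O(M\ln M)}$. The mean time is then at most $e^{O(M\ln M)}$. Once $R'$ is full we empty its opposite row, and obtain a full square displaced by one step.

Repeating this moves the centre to a site $y$ at lattice distance $d$ in mean time at most $d\,e^{O(M\ln M)}$. Markov's inequality, followed by Eq. (10) from the moment of arrival, gives

$$\Pr(y\text{ is empty at time }t)\le2e^{-2K}\qquad\text{for }t\ge(d+1)e^{J^{7/4}}.\tag{13}$$

### Droplets are born at the classical rate

For an initially empty box of side $M$ we show, in three steps, that

$$\Pr\big(\text{the box becomes full within time }e^{2J^{7/4}}\big)\ge e^{-4K^2/B-C\delta J^2}.\tag{14}$$

*Up to the barrier.* Take $K_*=K$ and $B_*=B+\delta$ in Eq. (6). Let $Q$ be a square of side $\lfloor S_*/2\rfloor-3$, which lies between $(1-C\delta)l_c$ and $l_c$. Start the dynamics in the box $Q$ from the full state, with $D=Q$ and $N=0$.

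Until the envelope empties or fails, $e^{\gamma t}V$ is a supermartingale. Failure needs $V$ to rise by a factor of at least $e^6/2$, so it comes first with probability at most $2e^{-6}$. The probability that neither has happened by $t=J^3/\gamma=e^{O(J)}$ tends to zero. Once empty, the box stays empty for a unit time with probability tending to one. The mean time spent empty during $[0,t+1]$ is therefore at least $1/4$.

By detailed balance, the process started empty spends a mean time of at least $w(Q)/4$ in the full state during the same interval. It thus fills $Q$ with probability at least $w(Q)/[4(t+1)]\ge e^{-4K^2/B-O(J)}$.

*Across the barrier.* We now prescribe the successive flips. They add rows site by site, alternating the direction, until the square has side $\lceil(1+\delta)l_c\rceil$. Along this sequence the total flip rate is at most $C$, since all but a few corner sites flip at rates below $Ce^{-2K}$.

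The desired flip comes next, and within unit time, with probability at least $1/C$. For the first site of a row the bound is $e^{-2K}/C$. There are at most $C\delta J^2$ flips and $C\delta J$ rows, so the sequence has probability at least $e^{-C\delta J^2}$.

*Beyond the barrier.* Continue to add rows in alternating directions. For each step $R\to R'$, first forbid states with fewer than $m_c=\lceil l_c^2\rceil$ filled sites. Since $F$ decreases beyond $m_c$, Eq. (11) gives $Z\le w(R)e^{O(M\ln M)}$ for this restricted chain. By Eq. (12), it completes the step within time $t=e^{J^{7/4}}$, except with probability at most $e^{-J}$.

The restriction has no effect until the chain reaches $|\sigma|=m_c$. Started from $R$, its distribution is at all times bounded by $w(\sigma)/w(R)$. By detailed balance, the mean number of entries into that level before time $t$ is at most

$$t\,M^2\sum_{|\sigma|=m_c}\frac{w(\sigma)}{w(R)}\le t\,e^{-B\delta^2l_c^2+O(M\ln M)}\le e^{-cJ^2}.$$

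At most $2M$ steps are needed, so all succeed with probability tending to one. This proves Eq. (14).

### Completing the proof

Take any part of the path on which $h$ is bounded below by a positive constant. Cut it into $O(J)$ pieces of length $c/J$. For small $c$, the $p_n$ on each piece are at least those of a constant dynamics, with $K$ taken at the start of the piece and $B$ lowered by $\delta$. A piece lasts a time $e^{J^2G+O(J)}$.

Apply Eq. (10) site by site on each piece. A full square of side $J^3$ loses at most $M$ from its side per piece, and so $O(J^{5/2})$ in all. The probability of an exception is $O(J^7e^{-2J/T_{\max}})$. Such a square therefore keeps a full central $M$-square up to any given later point of this part of the path, whether or not the lattice freezes in between.

Now suppose $\tau<\tau_C$ and $\Psi(\tau)>0$. In Eq. (5) we may take $G(\tau_2)\ge G(\tau_1)$, and then $G(\tau_2)>0$. By continuity we can choose $\tau_1<\tau_2<\tau$ with both values of $G$ positive and $G(\tau_1)-A(\tau_1)+2G(\tau_2)>0$. Along the protocol, $h>0$ throughout $[\tau_1,\tau]$.

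Tile the region within distance $e^{J^2[G(\tau_2)-\delta]}$ of the origin with boxes of side $M$. Divide the first half of the piece at $\tau_1$ into trials of duration $e^{2J^{7/4}}$, each started from an empty box. The trials are independent. By Eq. (14), the mean number of successes is at least

$$\exp\{J^2[G(\tau_1)+2G(\tau_2)-A(\tau_1)-C\delta]\}\to\infty .$$

So some trial succeeds, with probability tending to one. From the first success, Eq. (13) and a sum over sites give a full square of side $J^3$ at the end of the piece. Its centre persists until $\tau_2$. During the piece at $\tau_2$, Eq. (13) fills a square of side $J^3$ around the origin, whose centre persists until $\tau$. This proves (b).

By monotonicity this argument works from any configuration. Also, Eq. (2) is symmetric under exchanging filled and empty sites and reversing $h$. Applying the exchanged argument with $\tau_1$ and $\tau_2$ close to $\tau$ proves (c).

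Finally, if $\Psi(\tau_C)<0$, then $\Psi$ is still negative slightly beyond $\tau_C$, where $h<0$. By Eq. (9), a square of side $J^3$ around the origin is there entirely empty with probability $1-O(J^{-2})$. Persistence, with the phases exchanged, completes (a).

## V. Cooling vs. heating in unequal fields

We now evaluate the criterion, leaving aside borderline cases of equality. The kinetics enters through two temperatures,

$$T_g=\frac{U}{\ln(1/r)},\qquad b=\frac{2J}{\sqrt{s\ln(1/r)}},$$

since $G/\rho=1-T_g/T$ and $A/\rho=b^2/[T(\Theta-T)]$. We first take $u>0$.

On cooling $G$ decreases, so the best choice in Eq. (5) is $\tau_2=\tau_1$. The sample transforms once $(T-T_g)(\Theta_o-T)>b^2/3$ with $T_g<T<\Theta_o$. It therefore reaches $T_0$ as a magnetic glass exactly when

$$\Theta_o<\Theta_A\equiv T_g+\frac{2b}{\sqrt3}.\tag{15}$$

For $\Theta_o>\Theta_A$ it transforms at

$$T^*=\tfrac12\Big[\Theta_o+T_g+\sqrt{(\Theta_o-T_g)^2-4b^2/3}\,\Big].\tag{16}$$

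This observed supercooling limit never meets $T_g$. It ends at $T_\times=T_g+b/\sqrt3$ when $\Theta_o$ reaches $\Theta_A$.

To describe warming, define the lowest cost of nucleation in a given field,

$$\Gamma(\Theta)=\min_{T_g\le T<\Theta}\left[\frac{T_g}{T}+\frac{b^2}{T(\Theta-T)}\right],\tag{17}$$

with $\Gamma=\infty$ for $\Theta\le T_g$. For $\Theta>T_g$ this function decreases continuously from infinity to zero. It equals $(b+\sqrt{b^2+T_g\Theta})^2/\Theta^2$ when the minimum lies above $T_g$.

For a glass, every pair in Eq. (5) with $\tau_2$ before the warming leg gives a negative value. On warming $G$ increases, so the best $\tau_2$ is the present point. Nuclei formed during cooling then give $\rho[3-2T_g/T-\Gamma(\Theta_o)]$. Those formed during warming give the same expression with $\Theta_1$, and with the minimum in Eq. (17) restricted to temperatures already passed.

By (c), the high-temperature phase is restored once $T$ exceeds the larger root of $(T-T_g)(T-\Theta_1)=b^2/3$. We take $T_{\max}$ above this root. Evaluating $\Psi$ at $T=\Theta_1$ gives our main result.

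**Condition for re-entrance.** *The sample is arrested on cooling, and devitrifies and then melts on warming, if and only if*

$$\Theta_o<\Theta_A\qquad\text{and}\qquad\Gamma\big(\max(\Theta_o,\Theta_1)\big)+\frac{2T_g}{\Theta_1}<3 .\tag{18}$$

To compare this with the sign rule, let $\Theta_B$ be the unique solution of $\Gamma(\Theta)+2T_g/\Theta=3$. Putting $T=T_\times$ in Eq. (17) gives

$$\Gamma(\Theta_A)\le3-\frac{2T_g}{T_\times}<3-\frac{2T_g}{\Theta_A}.\tag{19}$$

Hence $\Theta_B<\Theta_A$ for every $u>0$.

For the accepted sign, $\Theta_1>\Theta_o$, a glass is re-entrant exactly when $\Theta_1>\Theta_B$. The warming field must therefore pass a definite threshold.

For equal fields or the opposite sign, $\Theta_1\le\Theta_o$, the nuclei formed on cooling decide the outcome. There is no re-entrance if $\Theta_o<\Theta_B$. But if $\Theta_B<\Theta_o<\Theta_A$, the temperature

$$T_d=\frac{2T_g}{3-\Gamma(\Theta_o)}\tag{20}$$

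lies below $\Theta_o$. **For every warming field with $T_d<\Theta_1\le\Theta_o$, the glass devitrifies completely, and does so at the same temperature $T_d$.**

This range is not narrow. As $\Theta_o$ approaches $\Theta_A$, Eq. (19) shows that its limiting width is at least $b/\sqrt3$, the largest supercooling allowed by Eq. (16). As an example, take $T_g=b$ and $\Theta_o=2b$. The sample is a glass, since $\Theta_A\simeq2.15\,b$. Here $\Gamma=1+\sqrt3/2$, so $T_d=4b/(4-\sqrt3)\simeq1.76\,b$.

If $u=0$, then $G$ is constant and growth gains nothing from warming. With $T_0$ small enough, the criterion gives a glass for $\Theta_o<2b/\sqrt3$, and re-entrance exactly for $\Theta_o<2b/\sqrt3<\Theta_1$. The nucleation barrier alone thus produces a magnetic glass that obeys the sign rule. It is the slowing of local moves, usually taken as the cause of arrest, that breaks the rule.

The violation cannot be obtained from independent regions that each convert in a single step, at a rate that does not decrease with $T_C$. Let $I$ be the rate of a region integrated over the cooling leg, so that the arrested fraction is $f=\langle e^{-I}\rangle$. Warming at the same rate with $\Theta_1\le\Theta_o$ leaves at least $\langle e^{-2I}\rangle\ge f^2$ unconverted. A partly arrested sample can then show a dip, but a fully arrested one cannot devitrify. In the lattice model the glass contains nuclei that are too dilute to affect the magnetization, yet numerous enough to transform the whole sample when growth becomes fast.

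These results suggest a measurement. One would cool in a field just sufficient for complete arrest, and warm in several fields on the forbidden side. Equation (20) predicts a devitrification temperature that moves with the cooling field and not with the warming field, provided $U$ is independent of field. Its value would give the nucleation cost $\Gamma$ in a field where no transition is seen on cooling.

Our proof is for two dimensions, homogeneous nucleation and the limit (3), and we have made no fit to data. In three dimensions we expect the factor 2 in Eq. (5) to become 3, with the corresponding droplet barrier, but we have not proved this. How much of the range between $\Theta_B$ and $\Theta_A$ survives when grain boundaries or strain limit the growth of a nucleus? Comparing single crystals with fine powders of the same magnetic glass could answer this question.

## References

[1] P. Chaddah and A. Banerjee, arXiv:1004.3116 (2010).

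[2] M. K. Chattopadhyay, S. B. Roy and P. Chaddah, Phys. Rev. B **72**, 180401(R) (2005).

[3] P. Chaddah and A. Banerjee, arXiv:1201.0575 (2012).

[4] K. Matsuura et al., arXiv:2309.10213 (2023).

[5] H. Oike, H. Suwa, Y. Takahashi and F. Kagawa, arXiv:2504.17270 (2025).

[6] S. B. Roy, arXiv:2612.12660 (2026).

[7] A. Banerjee et al., arXiv:1109.0405 (2011).

[8] J. Schroers, A. Masuhr, W. L. Johnson and R. Busch, Phys. Rev. B **60**, 11855 (1999); M. Wang et al., Phys. Rev. E **91**, 032309 (2015).

[9] E. J. Neves and R. H. Schonmann, Commun. Math. Phys. **137**, 209 (1991).

[10] P. Dehghanpour and R. H. Schonmann, Commun. Math. Phys. **188**, 89 (1997).

[11] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194**, 389 (1998).

[12] R. Cerf and F. Manzo, Ann. Probab. **41**, 3697 (2013).

[13] S. W. Sides, P. A. Rikvold and M. A. Novotny, arXiv:cond-mat/9809136 (1998).

[14] J. Wajnflasz and R. Pick, J. Phys. Colloques **32**, C1-91 (1971).

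[15] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[16] D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs* (unfinished monograph, 2002), Chap. 3.
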